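\documentclass[amsmath,amssymb,pre]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Fa}{F_{\rm ann}}

\begin{document}

\title{Exact laws for the location of annihilation events on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine where the events of the $A+A\to 0$ reaction take place on random networks with degree exponent $\gamma>2$ and minimum degree at least three. The results are proved for the quenched network, with no mean-field closure. The total number of events on a node of degree $k$ grows as $k$ for $\gamma<3$, as $k\ln\ln k$ for $\gamma=3$ and as $k\ln k$ for $\gamma>3$, and we identify the amplitudes. Thus the linear law proposed by Gallos and Argyrakis holds for the completed reaction only when $\gamma<3$. We also find the limiting distribution of the degree of the reaction site, which moves to the hubs if and only if $\gamma\le 3$. On finite networks with $\gamma<3$ the late reaction condenses on a few nodes, whose shares follow a Poisson--Dirichlet law.
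\end{abstract}

\maketitle

\section{Introduction}

The $A+A\to 0$ reaction is a basic example of kinetics controlled by the geometry of the substrate \cite{benBook}. On lattices of dimension $d\ge3$ the concentration $\rho(t)$ decays as $1/t$, and in lower dimensions it decays more slowly \cite{BG80,Arratia}. Scale-free networks, with degree distribution
\begin{equation}
\label{Pk}
P(k)\simeq Ak^{-\gamma}\qquad(k\to\infty),
\end{equation}
behave differently. (The sign $\simeq$ means that the ratio tends to one, and $\asymp$ that it is bounded above and below by positive constants.) Simulations showed a decay faster than $1/t$ \cite{GA04}. The heterogeneous mean-field theory of Catanzaro et al.\ \cite{CBPS} predicts that $1/\rho$ grows as $t^{1/(\gamma-2)}$, $t\ln t$ and $t$ for $2<\gamma<3$, $\gamma=3$ and $\gamma>3$. That theory is an uncontrolled approximation, and it fails numerically on some scale-free trees \cite{NK}.

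Gallos and Argyrakis \cite{GA06} asked on which nodes the particles annihilate. From runs of 100 time steps and a mean-field argument they obtained
\begin{equation}
\label{GA}
\Fa(k)\propto kP(k),\qquad R(k)\propto k,
\end{equation}
where $\Fa(k)$ is the fraction of events on nodes of degree $k$, and $R(k)$ is the number of events on one such node. They also observed that the activity moves to the hubs with time, and that for $\gamma<3$ the largest hub alone hosts more than 10\% of the late events.

The rigorous literature deals mainly with the concentration of the related coalescing walks. Van den Berg and Kesten \cite{BK} justified a rate equation on lattices of high dimension. Hermon et al.\ \cite{HLYZ} obtained the exact $1/t$ decay on random networks with degrees between three and a fixed bound, and left power-law degrees open. Foxall et al.\ \cite{FHJ} allowed unbounded degrees and proved that every node is visited infinitely often. In these last two works a particle jumps at a rate equal to the degree of its node, so that hubs do not attract particles as they do here. We know of no rigorous result on the location of the events.

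In the present work we derive the annihilation rate on a node at long times, uniformly in its degree. From it we obtain the exact form of Eq.~(\ref{GA}), the law of the motion towards the hubs, and the distribution of the share of each hub.

\section{The model}

The $N$ degrees $k_x$ are independent, with $P(k)=0$ for $k<3$ and with the tail (\ref{Pk}), $\gamma>2$. The stubs are paired uniformly at random, one stub being added if their number is odd. Multiple links and loops are kept, and sums over neighbors $y\sim x$ count multiplicities. Each node is initially occupied with probability $\rho_0=1/2$, as in \cite{GA06}. Each particle crosses a uniformly chosen link of its node at rate one. If it lands on another particle, both vanish and the event is assigned to that node.

We write $\bP,\bE$ for the dynamics on a given network. The transition operator of one walker is $Tf(x)=k_x^{-1}\sum_{y\sim x}f(y)$, and $H_s=e^{s(T-1)}$ is its propagator. The letter $C$ denotes constants that depend only on $P(k)$.

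Except in Result 3 we let $N\to\infty$ first. The neighborhood of a node $o$ then becomes a random tree in which all other nodes have independent degrees with law $kP(k)/\av k$ \cite{vdH}. We write $\E_k$ for the average over this tree given $k_o=k$, where $P(k)>0$. We write $\E_*$ when $k_o$ also has the law $kP(k)/\av k$, and put $\|f\|^2=\E_*f^2$. Under $\E_*$ the root and a random neighbor are exchangeable, so $T$ is self-adjoint and preserves averages \cite{LPP}. On a finite network $\E_*$ denotes the average with weights $k_x/\sum_zk_z$.

Let $\nu(k,t)$ be the mean number of events on a root of degree $k$ during $[t,t+1]$, and $R(k)=\sum_{t=0}^\infty\nu(k,t)$. The distributions $\Fa(k)$ and $\Fa(k,t)$ are proportional to $P(k)R(k)$ and $P(k)\nu(k,t)$. We measure the concentration by
\[
m(t)=2\rho(t)/\av k .
\]

The amplitudes involve three quantities defined by free walkers on the tree.

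(i) Let $h_y(\sigma)$ be the density of the time $\tau_o$ at which a walker started at $y\sim o$ first hits $o$. Its average $h(\sigma)$ does not depend on $k_o$. The escape probability is $\kappa=1-\int_0^\infty h$.

(ii) Let $\tau$ be the meeting time of two independent walkers started at $o$ and at a random neighbor, and $e_k=\E_k\bP(\tau=\infty)$.

(iii) The third quantity describes a hub of infinite degree. Take a Poisson process of ring times of rate one. Give each ring an independent delay, which has density $h$ and is infinite with probability $\kappa$. A marker on the hub leaves at the next ring, returns after the delay of that ring, and continues in the same way. Let $L$ be the total length of the set of times $\sigma\le0$ such that a marker put on the hub at $\sigma$ is on it at time $0$. The mean of $L$ is the mean total time that one marker spends on the hub, namely $1/\kappa$. We put $\ell=\kappa L$ and
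\begin{equation}
\label{Phi}
\Phi(\lambda)=\kappa\,\E\big[e^{-\lambda\ell}-1+\lambda\ell\big],\qquad
e_\infty=\tfrac12\kappa\,\E\ell^2 .
\end{equation}
We shall see that $e_k\to e_\infty\in[1/2,1]$. The function $\Phi$ is at most $\min(e_\infty\lambda^2,\kappa\lambda)$, and it is asymptotic to $e_\infty\lambda^2$ at zero and to $\kappa\lambda$ at infinity.

The derivations use four standard facts.

\emph{Walks on trees.} On a tree with all degrees at least three, each step increases the distance $d$ to a given node with probability at least $2/3$. Hence $\kappa\ge1/2$ and $e_k\ge1/2$. Also $T2^{-d/2}\le(1-c)2^{-d/2}$ with $c=1-2\sqrt2/3$. The resulting supermartingales give
\begin{equation}
\label{tree}
H_s(x,z),\quad \bP(s<\tau_o<\infty),\quad \bP(s<\tau<\infty)\ \le\ e^{-cs}.
\end{equation}

\emph{Spectral gap.} A configuration model with minimum degree three and $O(N)$ links has conductance bounded below by a positive constant, with probability tending to one \cite{GMS}. By Cheeger's inequality there is $g>0$ such that
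\begin{equation}
\label{gap}
\E_*[f(1-T)f]\ge g\|f-\E_*f\|^2,\qquad \|H_sf-\E_*f\|\le e^{-gs}\|f\| .
\end{equation}
The first inequality passes to the tree for bounded functions of a finite neighborhood of the root. These are dense, so (\ref{gap}) holds on the tree for all square-integrable $f$.

\emph{Coalescing walks} \cite{Griffeath,Arratia}. Give each node a Poisson clock of rate one, each ring pointing along a uniformly chosen link. Start a path at every node and let it follow the rings. Let $V_t(x)$ be the set of starting points of the paths that are at $x$ at time $t$, and $\xi_t=\{x:V_t(x)\neq\emptyset\}$. An $A$ particle is at $x$ exactly when $V_t(x)$ held an odd number of them initially. The sets $V_t(x)$ are disjoint and $\rho_0=1/2$, so the $A$ particles form an independent $1/2$-thinning of $\xi_t$.

Let $p_t(x_1,\dots,x_n)$ be the probability that $x_1,\dots,x_n$ all lie in $\xi_t$, set to zero if two of them coincide. Put $u_t(x)=p_t(x)/k_x$, so that $\E_*u_t=m(t)$. The annihilation rate at $x$ is $r_t(x)/4$, where
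\begin{equation}
\label{master}
r_t(x)=\sum_{y\sim x}\frac{p_t(x,y)}{k_y},\qquad
\partial_tp_t(x)=-p_t(x)+\sum_{y\sim x}u_t(y)-r_t(x).
\end{equation}
By reversibility, paths with $n$ or more jumps contribute at most $\bP({\rm Poisson}(t)\ge n)$ to $u_t(x)$. Thus $u_t$ is uniformly approximated by local functions, and so is $r_t(x)/k_x$. This justifies the limit $N\to\infty$.

\emph{Negative correlations} \cite{Arratia,BK}. On every network
\begin{equation}
\label{neg}
p_t(x_1,\dots,x_n)\le p_t(x_1)\cdots p_t(x_n).
\end{equation}
We recall the proof; by locality we may take the network finite. Read backwards in time, the sets $B_i=V(x_i)$ evolve as $n$ opinions of a voter model. Let $S_\sigma(B)$ be the probability that an opinion occupying $B$ survives for a time $\sigma$. It increases with $B$. The joint generator differs from that of $n$ independent copies only through moves that transfer a node $z$ from some $B_i$ to some $B_j$. On $\prod_iS(B_i)$, each such move contributes a nonnegative multiple of
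\[
[S(B_i\setminus z)-S(B_i)]\,[S(B_j\cup z)-S(B_j)]\le0 .
\]
Hence $\bE\prod_iS_{t-\sigma}(B_i(\sigma))$ is nonincreasing in $\sigma$, which gives (\ref{neg}).

\section{Results}

We first state the results and then prove them. The first concerns the reaction as a whole.

\medskip\noindent\textbf{Result 1.} \emph{We have $\Fa(k)=4P(k)R(k)$ and, as $k\to\infty$,}
\begin{equation}
\label{R}
R(k)\simeq\frac k4\times
\begin{cases}
J, & 2<\gamma<3,\\[3pt]
\dfrac{\kappa\av k}{Ae_\infty}\,\ln\ln k, & \gamma=3,\\[9pt]
\dfrac{\kappa\av k}{\av{k^2e_k}}\,\ln k, & \gamma>3 .
\end{cases}
\end{equation}
\emph{Here $J=\int_0^\infty j(t)\,dt\in(0,\infty)$, and $j(t)$ is the mean flux of coalescing particles through one link into an absorbing root.}

\medskip
If events are counted only up to a fixed time $t_f$, the count is asymptotic to $(k/4)\int_0^{t_f}j$ for every $\gamma$; see Eq.~(\ref{bal}). This explains why runs of fixed length show Eq.~(\ref{GA}) also for $\gamma\ge3$.

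We next consider the time evolution. Let $K_t$ be a random degree with law $\Fa(k,t)$.

\medskip\noindent\textbf{Result 2.} \emph{As $t\to\infty$ the following limits hold in distribution.}

\emph{(a) For $2<\gamma<3$ we have $m(t)\asymp t^{-1/(\gamma-2)}$, and $m(t)K_t$ converges to the law with density}
\begin{equation}
\label{I}
\frac{x^{-\gamma}\Phi(x)}{I},\qquad
I=\int_0^\infty x^{-\gamma}\Phi(x)\,dx=\kappa\,\Gamma(1-\gamma)\,\E\ell^{\gamma-1}.
\end{equation}

\emph{(b) For $\gamma=3$, $\ln K_t/\ln t$ converges to the uniform law on $[0,1]$.}

\emph{(c) For $\gamma>3$, $K_t$ converges to the law $k^2e_kP(k)/\av{k^2e_k}$.}

\medskip
Thus the reaction leaves the nodes of bounded degree if and only if $\gamma\le3$.

The third result concerns single hubs on a finite network. Label the nodes so that $k_1\ge k_2\ge\cdots$, and let $F_i=r_t(i)/\sum_xr_t(x)$ be the share of node $i$ in the annihilation rate. We take any time $t$, possibly depending on the network, in the dilute stage
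\begin{equation}
\label{dilute}
N\rho(t)\to\infty,\qquad k_1\rho(t)\to0 .
\end{equation}
Here $\rho$ is the mean concentration on the given network, and the limits are in probability. Such times exist, because $k_1$ is of order $N^{1/(\gamma-1)}$ and $\rho$ decreases continuously to $1/(2N)$.

\medskip\noindent\textbf{Result 3.} \emph{For $\gamma\ge3$, $\max_iF_i\to0$ in probability. For $2<\gamma<3$ we have $\sum_i|F_i-k_i^2/\sum_jk_j^2|\to0$ in probability, and}
\begin{equation}
\label{PD}
(F_1,F_2,\dots)\ \to\ \frac{(\chi_1^{-1/\alpha},\chi_2^{-1/\alpha},\dots)}{\sum_j\chi_j^{-1/\alpha}},\qquad \alpha=\frac{\gamma-1}2,
\end{equation}
\emph{in distribution, where $\chi_1<\chi_2<\cdots$ are the points of a Poisson process of rate one on $(0,\infty)$.}

\medskip
The limit is the Poisson--Dirichlet law ${\rm PD}(\alpha,0)$ \cite{PY}. The share of the largest hub therefore stays positive and fluctuates from network to network. In the limit law $\E(1/F_1)=1/(1-\alpha)$, as one finds by conditioning on $\chi_1$. Hence $\E F_1\ge(3-\gamma)/2$, which is $1/4$ at $\gamma=2.5$. The weight $k^2$ itself is familiar from approximate treatments of voter models and of two-walker meetings \cite{SR,SO}.

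Results 1 and 2 rest on the following formula.

\medskip\noindent\textbf{Local rate law.} \emph{We have $e_k\to e_\infty$ as $k\to\infty$. As $t\to\infty$, uniformly in $k$,}
\begin{equation}
\label{law}
\nu(k,t)\simeq\frac{e_k}{4e_\infty}\,\Phi(\lambda),\qquad \lambda=k\,m(t).
\end{equation}

\medskip
The closure of \cite{CBPS} gives $\nu=\lambda^2/[4(1+\lambda)]$. This is Eq.~(\ref{law}) with $\kappa=e_k=1$ and exponential $\ell$, that is, with all returns ignored. It is not asymptotically exact: for large $\lambda$ the true rate is smaller by the factor $\kappa\le1-1/\av k$.

We prove (\ref{law}) separately for small, large and intermediate $\lambda$, after a preliminary estimate on $m(t)$.

\medskip\noindent\emph{Slow variation of the concentration.} We claim that $m(t)\to0$ and that, for some $t_0$ and $\delta>0$,
\begin{equation}
\label{slow}
\|u_t\|^2\le2m(t)^2,\qquad 0\le-m'(t)\le C\,m(t)^{1+\delta}\qquad(t\ge t_0).
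\end{equation}

In the voter model the weight $W=\sum_{z\in B}k_z$ of an opinion is a nonnegative local martingale. Indeed, across a boundary link from $z\in B$ to $y\notin B$, it changes by $-k_z$ at rate $1/k_z$ and by $k_y$ at rate $1/k_y$. So $W$ converges. It is an integer, and on the infinite tree it jumps at rate at least $1/W$ while positive. Its limit is therefore zero. Thus $p_t(x)\to0$ and $m(t)\to0$.

Equations (\ref{master}) and (\ref{neg}) give
\begin{equation}
\label{u}
\partial_tu=(T-1)u-r/k,\qquad 0\le r/k\le p\,Tu .
\end{equation}
Fix $\theta\in(0,1)$ with $\theta/(1-\theta)<\gamma-2$, and put $\delta=\theta/2$. Since $p\le1$, H\"older's inequality gives
\[
\|p\|^2\le\E_*p\le\E_*(ku)^\theta\le Cm^\theta .
\]
With $v=\|u\|^2$, Eqs.~(\ref{u}) and (\ref{gap}) yield $0\le-m'\le Cm^\delta\sqrt v$ and $v'\le-2g(v-m^2)$. The ratio $\zeta=m^2/v\le1$ then obeys
\begin{equation}
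\label{zeta}
\zeta'\ge2g\zeta(1-\zeta)-Cm^\delta .
\end{equation}
Once $m$ is small, $\zeta$ cannot cross $1/2$ from above. It remains to exclude that $\zeta\le1/2$ at all large times. In that case $v'\le-gv$, and $m$ would decay exponentially.

However, (\ref{u}) gives $\partial_t\ln u\ge-1+(1-p)Tu/u$. Average this inequality, exchange $o$ with a random neighbor $y$, and compare arithmetic and geometric means:
\[
\frac{d}{dt}\E_*\ln u\ \ge\ -1+\E_*\sqrt{(1-p(o))(1-p(y))}\ \ge\ -2\E_*p\ \to\ 0 .
\]
Since $\E_*\ln u_0=-\E_*\ln k$ is finite, $\ln m\ge\E_*\ln u\ge-o(t)$. This excludes exponential decay and proves (\ref{slow}).

With probability tending to one, (\ref{slow}) also holds on the finite network for all $t\ge t_0$. Indeed, choose $t_0$ so that on the tree $\zeta(t_0)>1/2$ and $m(t_0)$ is small. Both values are limits of the finite-network values. The moment used in H\"older's inequality stays bounded by the law of large numbers, so (\ref{zeta}) applies from $t_0$ on.

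On the tree we now set, for large $t$,
\[
s=\ln^2m(t),\qquad U=m(t-2s),\qquad b_{t'}=\max(u_{t'}-U,0).
\]
By (\ref{slow}) the function $m^{-\delta}$ has a bounded derivative. Hence $s=o(t)$, and $m(t')\simeq m(t)$ uniformly for $|t'-t|\le2s$. Since $m'/m\to0$, we also have
\begin{equation}
\label{sub}
m(t-\sigma)\le Ce^{c\sigma/2}m(t)\qquad(0\le\sigma\le t).
\end{equation}

Call a function \emph{negligible} if the $\E_*$ average of its modulus is $O(m^n)$ for every $n$. This property is preserved by $T$ and $H_\sigma$. On nonnegative functions $\E_k\le Ck^{\gamma-1}\E_*$, so negligible terms can also be discarded under $\E_k$ when $k\le1/m$. The constants $e^{-cs}$ and $e^{-gs}$ are negligible. For $t'\in[t-s,t]$, Eq.~(\ref{gap}) shows that $H_su_{t'-s}-m(t'-s)$ is negligible. Since $u_{t'}\le H_su_{t'-s}$ and $m(t'-s)\le U$, so is $b_{t'}$.

\medskip\noindent\emph{Nodes with small $\lambda$.} Here we follow the strategy of van den Berg and Kesten \cite{BK}: we trace a pair back for a time $s$ and control its correlation by a variance. Put $w_t(x,y)=p_t(x,y)/(k_xk_y)$, so that $r_t(x)=k_x\sum_{y\sim x}w_t(x,y)$. This function vanishes for $x=y$. For $x\ne y$ the master equation reads
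\[
\partial_tw=(T_x+T_y-2)w-\frac1{k_xk_y}\Big[\sum_{z\sim x}+\sum_{z\sim y}\Big]\frac{p_t(x,y,z)}{k_z}.
\]
By (\ref{neg}) the subtracted term lies between zero and
\[
G_t(x,y)=u_t(y)p_t(x)Tu_t(x)+u_t(x)p_t(y)Tu_t(y).
\]
Let $X,Y$ be independent walkers started at $x,y$, with meeting time $\tau$. Write $u=u_{t-s}$ and $D(z,z')=u(z)u(z')-w_{t-s}(z,z')\ge0$. Duhamel's formula for the pair stopped at $\tau$ gives
\begin{equation}
\label{pair}
|w_t(x,y)-U^2\bP(\tau>s)|\le
\bE|U^2-u(X_s)u(Y_s)|+\bE D(X_s,Y_s)+\int_0^s\bE G_{t-\sigma}(X_\sigma,Y_\sigma)\,d\sigma .
\end{equation}
We estimate the three terms for $x=o$ and a random neighbor $y$.

For the first term, $|U-u|=U-u+2b_{t-s}$. Hence $\bE|U-u(X_s)|$ equals $U-m(t-s)=o(U)$ plus a negligible part, and likewise for $Y$. By independence the first term is $o(U^2)$ plus a negligible part.

For the second term, put $\psi(z)=[H_s(x,z)+H_s(y,z)]/k_z$. Since $D\ge0$, and with all quantities taken at time $t-s$,
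\begin{equation}
\label{var}
\bE D(X_s,Y_s)\le\sum_{z,z'}\psi(z)\psi(z')[p(z)p(z')-p(z,z')]
=\sum_z\psi(z)^2p(z)-{\rm Var}\sum_{z\in\xi}\psi(z)\le\sum_z\psi(z)^2p(z).
\end{equation}
By (\ref{tree}) this is at most $4e^{-cs}$.

For the third term, put $f(x)=\min(1,k_xU)$. We have $u\le U+b$, $Tu\le U+Tb$ and $p\le2f+b/U$, and $u,Tu,p\le1$. Therefore $G(x,y)\le2U^2[f(x)+f(y)]$, up to negligible functions of $x$ alone or of $y$ alone. By (\ref{tree}) a walker spends a mean time of at most $1/c$ on a node after first reaching it. By time $s$ it visits on average at most $s+1$ nodes. Each new node other than the root has an independent degree with law $kP(k)/\av k$. Wald's identity then gives
\begin{equation}
\label{wald}
\E_k\int_0^s\bE[f(X_\sigma)+f(Y_\sigma)]\,d\sigma\le C\,[f(o)+(s+1)\E_*f].
\end{equation}
Here $f(o)\le kU$ and $(s+1)\E_*f\le CsU^\theta\to0$.

Finally, $\E_k\bP(\tau>s)=e_k+O(e^{-cs})$. We conclude that, uniformly for $\lambda\le1$,
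\begin{equation}
\label{small}
\E_kr_t(o)=\lambda^2\,[e_k+O(\lambda)+o(1)]\qquad(t\to\infty).
\end{equation}

\medskip\noindent\emph{Nodes with large $\lambda$.} Let $\xi_t^\circ\subset\xi_t$ be the set of endpoints of the paths that have not yet touched $o$. Its restrictions to the $k$ branches of the root are independent, and their law does not depend on $k$. For $y\sim o$, these particles enter $o$ from $y$ at rate $u^\circ_t(y)=\bP(y\in\xi_t^\circ)/k_y$. The average of this rate is the flux $j(t)$ of Result 1.

Every other particle at $y$ made a last exit from $o$ at some time $t-\sigma$. Exits towards $y$ occur at rate $u_{t-\sigma}(o)$. A particle that exits is at $y$ after a time $\sigma$, without having returned, with probability $k_yh_y(\sigma)$. Hence
\begin{equation}
\label{exit}
0\le u_t(y)-u_t^\circ(y)\le\int_0^tu_{t-\sigma}(o)\,h_y(\sigma)\,d\sigma .
\end{equation}
Summed over $y$, the right side is at most one. Integrating (\ref{master}) therefore gives, for all $k$ and all $t_1<t_2$,
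\begin{equation}
\label{bal}
\int_{t_1}^{t_2}\E_kr_t(o)\,dt=k\int_{t_1}^{t_2}j(t)\,dt+O(1+t_2-t_1).
\end{equation}

As $j$ does not depend on $k$, we may compute it for one fixed root degree $k_0$, for which $\E_{k_0}\le C\E_*$. By reversibility,
\[
u_t^\circ(y)\le\bE[u_{t-s}(Y_s);\tau_o>s]\le U\,\bP(\tau_o>s)+H_sb_{t-s}(y).
\]
So $j\le\kappa U+o(m)$. For the lower bound, note that $\E_*|U-u_t|=U-m(t)+2\E_*b_t=o(m)$. Hence the average of $u_t(y)$ is $U+o(m)$. Split the integral in (\ref{exit}) at $\sigma=s$, and use $u\le U+b$, $h_y\le1$ and (\ref{tree}). Its average is at most $(1-\kappa)U+o(m)$. Thus
\begin{equation}
\label{j}
j(t)\simeq\kappa\,m(t),
\end{equation}
and in particular $j\le Cm$ at all times. Equations (\ref{bal}) and (\ref{j}) give $4\nu(k,t)\simeq\kappa\lambda$ whenever $t\to\infty$ and $\lambda\to\infty$, however large $k$ is.

\medskip\noindent\emph{The crossover.} Now let $t\to\infty$ with $km(t)\to\lambda\in(0,\infty)$. In this part probabilities include the average over the tree. We first show that
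\begin{equation}
\label{q}
\E_kp_t(o)\to q=1-\E e^{-\lambda\ell}.
\end{equation}

Fix $a>0$. Let ${\cal A}_i$ be the set of times in $[t-a,t]$ at which a particle of $\xi^\circ$ enters $o$ from branch $i$. Let $\Lambda$ be the set of $\sigma\in[t-a,t]$ such that the path started from $o$ at time $\sigma$ is at $o$ at time $t$. The root is occupied if some ${\cal A}_i$ meets $\Lambda$. Otherwise it can be occupied only by a path that first touched $o$ before $t-a$. By (\ref{tree}) and (\ref{sub}), this has probability at most
\[
e^{-ct}+k\int_a^tj(t-\sigma)e^{-c\sigma}d\sigma\le o(1)+C\lambda e^{-ca/2}.
\]

Call a branch \emph{used} if a ring of $o$ in $[t-a,t]$ points into it. The number of these rings is Poisson with mean $a$. With probability tending to one they point into distinct branches, and ${\cal A}_i=\emptyset$ for all used branches, because $j(t)\to0$. Distinct branches give independent return delays with density $h$. So the length $|\Lambda|$ converges in law to $L_a$, which is defined like $L$ but with $\sigma\in[-a,0]$.

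Given the rings of $o$, the sets ${\cal A}_i$ of the unused branches are independent of $\Lambda$ and of each other. Two distinct points of ${\cal A}_i$ come from two particles present at time $t-a$ whose paths do not meet in the branch. Paths are independent until they meet. By (\ref{neg}) and reversibility, the mean number of such pairs on a given tree is at most
\[
\Big[\sum_{z\in\,{\rm branch}\ i}p_{t-a}(z)\,\bP_z(\tau_o\le a)\Big]^2\le\Big[\int_0^aH_\sigma u_{t-a}(y)\,d\sigma\Big]^2 ,
\]
where $y$ is the first node of the branch. We may again take the root degree to be $k_0$. By (\ref{slow}) the average is $O(a^2m^2)$.

Inclusion--exclusion and (\ref{j}) now show that an unused ${\cal A}_i$ meets $\Lambda$ with probability $\kappa m|\Lambda|+o(m)$, uniformly in $\Lambda$. The probability that none of them does so tends to $\E e^{-\lambda\kappa L_a}$. Letting $a\to\infty$ proves (\ref{q}).

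Next let $Z=\int_t^{t+1}\sum_{y\sim o}u_{t'}(y)\,dt'$, the mean number of jumps onto $o$ during $[t,t+1]$. We claim that
\begin{equation}
\label{Z}
\E_kZ\to\kappa\lambda+(1-\kappa)q .
\end{equation}
The entries from $\xi^\circ$ contribute $\kappa\lambda$. By (\ref{exit}), the other entries contribute at most
\begin{equation}
\label{ret}
\E_k\int_t^{t+1}dt'\int_0^{t'}p_{t'-\sigma}(o)\,\bar h(\sigma)\,d\sigma,\qquad \bar h=\frac1k\sum_{y\sim o}h_y .
\end{equation}
The $h_y$ are independent and bounded by one, so $\E_k|\bar h(\sigma)-h(\sigma)|\le k^{-1/2}$. Together with (\ref{tree}) and (\ref{q}), this shows that (\ref{ret}) tends to $(1-\kappa)q$.

For the lower bound, count the departures of particles from $o$ during $[t-a,t+1]$ whose first return falls in $[t,t+1]$. Their mean number is (\ref{ret}), up to an error of at most $e^{-ca}$. These returns are distinct from one another and from the entries of $\xi^\circ$, with two exceptions. Either two rings in $[t-a,t+1]$ point into the same branch, or a branch pointed to has an entry of $\xi^\circ$ in that interval. Both events have vanishing probability. The count is bounded by a Poisson variable of mean $a+1$, so they contribute $o(1)$. Letting $a\to\infty$ proves (\ref{Z}).

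We integrate (\ref{master}) over $[t,t+1]$. By (\ref{q}) the left side tends to zero, and we obtain
\begin{equation}
\label{mid}
4\nu(k,t)\to\kappa\lambda+(1-\kappa)q-q=\kappa(\lambda-q)=\Phi(\lambda).
\end{equation}

It remains to match the three regimes. Fix $\lambda<1$, let $k\to\infty$, and choose $t$ with $km(t)=\lambda$. By (\ref{small}) and (\ref{mid}), all limit points of $e_k$ lie within $C\lambda$ of $\Phi(\lambda)/\lambda^2$. As $\lambda\to0$ this ratio increases to $\kappa\E\ell^2/2$. Hence $e_k\to e_\infty\in[1/2,1]$.

Any sequence $(k,t)$ with $t\to\infty$ has a subsequence along which $\lambda$ tends to zero, to infinity, or to a positive limit. In the first case (\ref{law}) follows from (\ref{small}), since $e_k\ge1/2$. In the other two cases $k\to\infty$, and it follows from (\ref{bal}) and (\ref{j}), or from (\ref{mid}). This proves the local rate law.

\medskip\noindent\emph{Proof of Result 2.} By (\ref{law}), $4\sum_kP(k)\nu(k,t)\simeq Q(m)$, where
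\begin{equation}
\label{Q}
Q(m)=\sum_kP(k)\frac{e_k}{e_\infty}\Phi(km)\simeq
\begin{cases}
AI\,m^{\gamma-1}, & 2<\gamma<3,\\
Ae_\infty\,m^2\ln(1/m), & \gamma=3,\\
\av{k^2e_k}\,m^2, & \gamma>3 .
\end{cases}
\end{equation}
The first line is a Riemann sum in $x=km$. The bound $\Phi\le\min(e_\infty x^2,\kappa x)$ controls both ends of the range. In the second line, the terms with $k>\epsilon/m$ contribute $O(m^2)$ for fixed $\epsilon$. In the remaining terms $\Phi(km)$ may be replaced by $e_\infty k^2m^2$, with a relative error that vanishes with $\epsilon$. The third line follows by dominated convergence.

Each event removes two particles, so $m(t)-m(t+1)\simeq Q(m)/\av k$. Also $m(t+1)\simeq m(t)$. In the three cases, therefore, the unit-time increments of $m^{2-\gamma}$, $1/[m\ln(1/m)]$ and $1/m$ converge. Summing them gives
\begin{equation}
\label{m}
m(t)\simeq
\begin{cases}
\big[(\gamma-2)AI\,t/\av k\big]^{-1/(\gamma-2)}, & 2<\gamma<3,\\
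\av k/(Ae_\infty\,t\ln t), & \gamma=3,\\
\av k/(\av{k^2e_k}\,t), & \gamma>3 .
\end{cases}
\end{equation}
The exponents in this intermediate step are those predicted in \cite{CBPS}.

Uniformly in $k$, $\Fa(k,t)$ is asymptotic to the $k$th term of (\ref{Q}) divided by $Q$. For $\gamma<3$, restricting the Riemann sum to $k\le x/m$ gives (a). For $\gamma=3$ and $0<x<1$, the terms with $k\le t^x$ sum to $Ae_\infty m^2x\ln t$ at leading order, which gives (b). For $\gamma>3$, termwise convergence gives (c).

\medskip\noindent\emph{Proof of Result 1.} Since $\rho\to0$, the mean number of events per node is $\rho_0/2=1/4$. This fixes the normalization of $\Fa(k)$. Define $t_k$ by $km(t_k)=1$. By (\ref{m}), $t_k$ is of order $k^{\gamma-2}$, $k/\ln k$ and $k$ in the three cases. By (\ref{small}) and (\ref{m}), the events after $t_k$ contribute at most $Ck^2\int_{t_k}^\infty m^2dt=O(t_k)$. For the earlier events we use (\ref{bal}). Thus
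\[
R(k)=\frac k4\int_0^{t_k}j(t)\,dt+O(t_k).
\]
We now insert (\ref{j}) and (\ref{m}). For $\gamma<3$ the integral converges to $J\in(0,\infty)$, and $t_k=o(k)$. For $\gamma=3$ and $\gamma>3$ it diverges as $\ln\ln k$ and $\ln k$, with the coefficients of (\ref{R}), while $t_k=O(k)$.

\medskip\noindent\emph{Proof of Result 3.} On the finite network we put $m=\E_*u_t=2N\rho/\sum_xk_x$, take $s=\ln^2N$, and keep $U=m(t-2s)$. All limits are in probability. By (\ref{dilute}), $m$ is smaller than a negative power of $N$. Equation (\ref{slow}) then gives $t\gg s$ and $U\simeq m(t)$.

By (\ref{gap}), $H_s(x,z)$ equals $k_z/\sum_xk_x$ up to a relative error smaller than any power of $1/N$, uniformly in $x$ and $z$. So the negligible terms in (\ref{pair}) are now negligible at every node. In particular, by (\ref{u}),
\begin{equation}
\label{up}
r_t(x)\le(1+o(1))\,m^2k_x^2\qquad\hbox{for all }x.
\end{equation}
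The bound (\ref{var}) is now $O(m/N)$, which is $o(m^2)$ by (\ref{dilute}). Let $\bar e(x)$ be the value of $\bP(\tau>s)$ for walkers started at $x$ and at a random neighbor. Using $f(z)\le Uk_z$ in (\ref{pair}), we get
\begin{equation}
\label{fin}
\Big|\frac{r_t(x)}{m^2k_x^2}-\bar e(x)\Big|\le o(1)+CU\,M(x),\qquad
M(x)=\int_0^s\bE[k_{X_\sigma}+k_{Y_\sigma}]\,d\sigma,
\end{equation}
where the term $o(1)$ is uniform in $x$.

To estimate $M$ and $\bar e$, condition on the degrees and pair each stub only when a walker first crosses it. Draw its partner uniformly from all stubs, and declare a failure if the partner belongs to a node already seen. Until a failure, the walkers move on a random tree whose degrees are independent and follow the empirical size-biased law. The number of steps is Poisson with mean $2s$, so a failure has probability $O(s^2k_1/N)$. The same coupling applies to two independent pairs of walkers.

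The argument of (\ref{wald}) now bounds the conditional mean of $M(x)$ by
\[
C\,[k_x+s\,\E_*k+s^3k_1^2/N]=O(k_1).
\]
Here we used that $k_1$ is of order $N^{1/(\gamma-1)}$, and that $\E_*k\le k_1^{1-\eta}\E_*k^\eta=O(k_1^{1-\eta})$ for $0<\eta<\min(1,\gamma-2)$. Since $Uk_1\to0$, Markov's inequality shows that the right side of (\ref{fin}) tends to zero. This holds for any node selected by its degree rank, and also after averaging over $x$ with weights $k_x^2$.

Let $\gamma\ge3$. Then $k_1^2/\sum_xk_x^2\to0$. Two nodes drawn independently with weights $k_x^2$ are therefore distinct, and their explorations are disjoint, with probability tending to one. So the weighted average of $\bar e$ has vanishing variance. Its mean is at least $1/2-o(1)$, by the escape bound on trees. Hence $\sum_xr_t(x)\ge(1/2-o(1))m^2\sum_xk_x^2$, and (\ref{up}) gives $\max_iF_i\to0$.

Let $\gamma<3$, and fix a rank $i$. Two independent pairs started at node $i$ use disjoint sets of its links, with probability $1-O(s^2/k_i)$. So $\bar e(i)$ has vanishing variance. To find its mean, replace $s$ by a fixed time $a$, which by (\ref{tree}) costs at most $e^{-ca}+o(1)$. Up to time $a$ the empirical size-biased law may be replaced by $kP(k)/\av k$, to which it converges in total variation. Letting $a\to\infty$ shows that the mean is $e_{k_i}+o(1)$. Thus
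\begin{equation}
\label{hub}
r_t(i)=(e_\infty+o(1))\,m^2k_i^2\qquad\hbox{for each fixed }i.
\end{equation}

The variables $k_x^2$ have a power tail of index $\alpha<1$. For such variables, the ordered terms divided by their sum converge in law to the right side of (\ref{PD}) \cite{LWZ,PY}. The entries of this limit sum to one. Hence the nodes of rank above $n$ carry an arbitrarily small fraction of $\sum_xk_x^2$ when $n$ is large, with probability close to one. By (\ref{up}) and (\ref{hub}) the same is true of their fraction of the rate. In the shares of the first $n$ nodes, the common factor $e_\infty m^2$ cancels. This proves Result 3.

\section{Summary}

We have determined the location of the events of the $A+A\to0$ reaction on quenched scale-free networks. A node of degree $k$ hosts events at a rate proportional to $k\rho$ until $k\rho$ falls to order one, and at a rate proportional to $(k\rho)^2$ afterwards. Equation (\ref{law}) gives the exact interpolation, including the returns of particles to the node.

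For $2<\gamma<3$ the concentration is integrable in time, and the law $\Fa(k)\propto kP(k)$ of Ref.~\cite{GA06} is asymptotically exact. The active degree grows as $t^{1/(\gamma-2)}$, and on a finite network the reaction ends up on a few hubs with Poisson--Dirichlet shares. At $\gamma=3$ the law acquires a factor $\ln\ln k$, and the activity is spread uniformly over $\ln k$. For $\gamma>3$ the factor is $\ln k$, and the activity remains on nodes of bounded degree.

The proofs assume minimum degree three and $\rho_0=1/2$, and on finite networks they keep multiple links. They do not cover the nodes of degree one and two that were present in the simulations of Ref.~\cite{GA06}, nor the range $\gamma\le2$.

\end{document}
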